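\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalfont\centering}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\CE}{\mathcal{C}}
\newcommand{\CPS}{\Delta^{\mathcal{C}}}
\newcommand{\TS}{\mathscr{T}}
\newcommand{\id}{\mathrm{id}}

\title{Topology-Free Universal Type Structures with Conditioning Events\\ as Greatest Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

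\begin{abstract}
\noindent \citet{Guarino2024} proved that every measurable space, with any family of conditioning events, carries a type structure that is terminal, belief-complete, non-redundant, and unique up to isomorphism. We give a short proof whose only external input is Dynkin's $\pi$--$\lambda$ theorem. Following a scheme of \citet{Levy2015}, we take as type spaces the greatest fixed point of a monotone operator, which here acts on sets of belief hierarchies. The belief functions are the inverses of marginalization. Belief-completeness then holds by construction, and terminality reduces to the recursion that defines the hierarchy of a type. The same proof covers infinitely many agents and agent-specific conditioning events.
\end{abstract}

\section{Introduction}

\subsection{Motivation \& Results}

A type structure describes what agents believe about some uncertain parameter and about each other's beliefs. Choosing a particular structure excludes some of these beliefs, and the purpose of a universal type structure is to spare the analyst this choice. For the conditional beliefs needed in dynamic games, \citet{BS1999} built such a structure over a Polish space with countably many clopen conditioning events. \citet[Theorem 1]{Guarino2024} removed all of these restrictions.

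Without topology, a coherent hierarchy of beliefs need not extend to a belief about the hierarchies of the other agents \citep{HS1999}. Two routes to universality avoid this obstacle. One develops an infinitary probability logic. The other, which is shorter, collects the descriptions of all types in all type structures, equips them with beliefs, proves that the result is terminal, and then deduces belief-completeness from the lemma of \citet{Lambek1968}.

We prove Guarino's theorem, stated below as Theorem~\ref{th:main}, by obtaining belief-completeness first. Give each agent $j$ an arbitrary set $S_j$ of hierarchies, and let $\Phi_i(S)$ be the set of hierarchies that agent $i$ obtains by marginalizing a belief about the parameter and the sets $S_j$, $j\neq i$. The operator $\Phi$ is monotone, so it has a greatest fixed point $T^*$. A belief is determined by its marginals, so marginalization is a bijection from the beliefs over $T^*$ onto $T^*$, and we take its inverse as the belief function. With this choice, the equation that defines a type morphism into $T^*$ becomes the recursion that defines belief hierarchies. It therefore has exactly one solution.

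The proof uses no category theory, logic, ordinals, projective limits, or coherence conditions, and it treats all agents at once.

\subsection{Related Literature}

For ordinary beliefs, the topology-free terminal structure is due to \citet{HS1998}. Its belief-completeness was proved by \citet{Meier2012} along the first route, and by \citet{MV2004} and \citet{Viglizzo2005} along the second. For conditional beliefs, \citet{Guarino2017} takes the first route, with countably many conditioning events, and \citet{Guarino2024} takes the second. \citet{Fukuda2024a} also proves a terminality result for conditional beliefs.

The ideas we combine have earlier sources. Starting from all hierarchies and discarding some is the method of \citet{BD1993}. Without topology, \citet[Section 5]{HS1999} extract the universal space from the coherent hierarchies by a transfinite process, which is the closest antecedent of our operator in the literature on types. \citet{Fukuda2024b} gives another construction based on ordinals. The argument for Lemma~\ref{lem:marg} is that of \citet[Lemma 4.5]{HS1998}, and the fixed point argument is that of \citet{Tarski1955}.

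The overall scheme is due to \citet{Levy2015}, who obtains a final coalgebra as a greatest fixed point inside an injectively structured corecursive algebra. For corecursive algebras, see \citet{CUV2009}, \citet[Lemma 7.2.7]{AMM2025}, and \citet[Section 7]{NM2026}. Our contribution is to observe that the space of \emph{all} hierarchies of conditional beliefs, with marginalization, fits this scheme, and to derive from this a direct proof of the whole theorem. No result from the works just cited is assumed.

\subsection{Synopsis}

Sections~\ref{sec:prelim} and~\ref{sec:types} give the definitions needed to state the theorem. Section~\ref{sec:univ} contains the entire proof. Section~\ref{sec:disc} compares it with earlier proofs, and Section~\ref{sec:appl} records two extensions.

\section{Mathematical Preliminaries}
\label{sec:prelim}

An \emph{event} is a measurable set. Products carry the product $\sigma$-algebra. A subset $S$ of a measurable space $X$, \emph{measurable or not}, carries the $\sigma$-algebra of sets $A\cap S$ with $A$ an event of $X$. For a function $f$ into a measurable space, $\sigma(f)$ is the $\sigma$-algebra of preimages of events. A \emph{measurable isomorphism} is a measurable bijection with a measurable inverse.

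We use Dynkin's theorem in the following form \citep[Theorem 3.2]{Billingsley1995}. Let $\mathcal{L}$ be a family of subsets of a set that contains the whole set and is closed under complements and countable disjoint unions. If $\mathcal{P}\subseteq\mathcal{L}$ is closed under finite intersections, then $\mathcal{L}$ includes the $\sigma$-algebra generated by $\mathcal{P}$.

Throughout, we fix a \emph{conditional measurable space} $(\Theta,\Sigma_\Theta,\CE)$, that is, a measurable space together with an arbitrary family $\CE\subseteq\Sigma_\Theta\setminus\{\emptyset\}$ of \emph{conditioning events}.

\begin{definition}[Conditional Probability System]
For a measurable space $X$, a \emph{conditional probability system} (CPS) on $\Theta\times X$ is a family $\nu=(\nu(\cdot\mid C))_{C\in\CE}$ of probability measures on $\Theta\times X$ such that, for all $C,D\in\CE$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
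\item $\nu(C\times X\mid C)=1$;
\item $\nu(E\mid C)=\nu(E\mid D)\,\nu(D\times X\mid C)$ whenever $D\subseteq C$ and $E\subseteq D\times X$ is an event.
\end{enumerate}
The set $\CPS(\Theta\times X)$ of CPSs carries the smallest $\sigma$-algebra that makes every \emph{evaluation} $\nu\mapsto\nu(E\mid C)$ measurable.
\end{definition}

Distinct CPSs differ in some evaluation, so this $\sigma$-algebra separates points.

A measurable function $f:X\to Y$ induces $\widehat f:\CPS(\Theta\times X)\to\CPS(\Theta\times Y)$ by
\[
\widehat f(\nu)(E\mid C):=\nu\big((\id_\Theta\times f)^{-1}(E)\mid C\big).
\]
Conditions (i) and (ii) pass to $\widehat f(\nu)$ because the preimage of $C\times Y$ is $C\times X$. The function $\widehat f$ is measurable because its composite with an evaluation is an evaluation. Clearly $\widehat{\id}=\id$ and $\widehat{g\circ f}=\widehat g\circ\widehat f$.

\section{Type Structures}
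\label{sec:types}

Let $I$ be a finite set of agents. A \emph{profile} is a family indexed by $I$. For a profile of sets $X=(X_i)_{i\in I}$, put $X_{-i}:=\prod_{j\neq i}X_j$. We write $f:X\to Y$ for a profile of functions $f_i:X_i\to Y_i$, and $f_{-i}:X_{-i}\to Y_{-i}$ for the product function. Inclusions, unions, composition, and measurability of profiles are understood agent by agent.

\subsection{Basic Definitions}

\begin{definition}[Type Structure]
A \emph{type structure} $\TS=\langle(T_i,\beta_i)_{i\in I}\rangle$ consists of measurable spaces $T_i$ and measurable \emph{belief functions} $\beta_i:T_i\to\CPS(\Theta\times T_{-i})$.
\end{definition}

\begin{definition}[Type Morphism]
A \emph{type morphism} from $\TS$ to $\TS'$ is a measurable profile $f:T\to T'$ such that $\beta'_i\circ f_i=\widehat{f_{-i}}\circ\beta_i$ for all $i\in I$. It is a \emph{type isomorphism} if every $f_i$ is a measurable isomorphism.
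\end{definition}

\subsection{Infinite Hierarchies of Beliefs}

\begin{definition}[Hierarchical Space]
For $i\in I$ and $n\geq0$, let
\[
H_i^0:=\{\bullet\},\qquad
H_i^{n+1}:=H_i^n\times\CPS(\Theta\times H^n_{-i}),\qquad
H_i:=\{\bullet\}\times\prod_{n\geq0}\CPS(\Theta\times H^n_{-i}).
\]
The elements of $H_i$ are the \emph{hierarchies} of agent $i$.
\end{definition}

The projections $\pi_i^n:H_i\to H_i^n$ generate the $\sigma$-algebra of $H_i$. Their restrictions to a subset of $H_i$, denoted by the same symbols, generate the $\sigma$-algebra of that subset.

\begin{definition}[Hierarchy Function]
For a type structure $\TS$, define measurable functions $\chi_i^n:T_i\to H_i^n$ by $\chi_i^0:=\bullet$ and
\begin{equation}
\label{eq:recursion}
\chi_i^{n+1}:=\big(\chi_i^n,\ \widehat{\chi^n_{-i}}\circ\beta_i\big).
\end{equation}
The \emph{hierarchy function} of $\TS$ is the measurable profile $\chi:T\to H$ with $\pi_i^n\circ\chi_i=\chi_i^n$ for all $i$ and $n$.\footnote{\citet[Definition 3.4]{Guarino2024} displays the recursion one conditioning event at a time. We write it for the whole CPS, so that its values visibly lie in $H_i^{n+1}$. The component $\id_\Theta$ of a type morphism in that paper is built into our notation $\widehat f$.}
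\end{definition}

\subsection{Large Type Structures}

\begin{definition}[Universal Type Structure]
A type structure $\TS$ with hierarchy function $\chi$ is
\begin{itemize}[itemsep=0pt]
\item \emph{terminal} if every type structure has exactly one type morphism into $\TS$;
\item \emph{belief-complete} if every $\beta_i$ is surjective;
\item \emph{non-redundant} if $\sigma(\chi_i)$ separates the points of $T_i$, for every $i$.
\end{itemize}
It is \emph{universal} if it has all three properties.
\end{definition}

\section{Universality}
\label{sec:univ}

\begin{theorem}[{\citealp[Theorem 1]{Guarino2024}}]
\label{th:main}
On every conditional measurable space $(\Theta,\Sigma_\Theta,\CE)$ there is a type structure $\TS^*=\langle(T_i^*,\beta_i^*)_{i\in I}\rangle$ with the following properties.
\begin{enumerate}[label=\arabic*),itemsep=0pt]
\item \emph{Terminality:} $\TS^*$ is terminal.
\item \emph{Uniqueness:} every terminal type structure is type isomorphic to $\TS^*$.
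\item \emph{Belief-Completeness:} every $\beta_i^*$ is surjective, and in fact a measurable isomorphism.
\item \emph{Non-Redundancy:} $\TS^*$ is non-redundant.
\end{enumerate}
\end{theorem}

We prove two lemmas on marginalization, take a fixed point, and then read off the four properties.

\subsection{From Beliefs to Hierarchies\dots}

Let $S\subseteq H$ be any profile of sets of hierarchies. Define $m_i^S:\CPS(\Theta\times S_{-i})\to H_i$ by sending a CPS to the list of its marginals,
\[
m_i^S(\nu):=\Big(\bullet,\ \widehat{\pi^0_{-i}}(\nu),\ \widehat{\pi^1_{-i}}(\nu),\ \dots\Big),
\]
and let $\Phi_i(S)\subseteq H_i$ be the range of $m_i^S$.

\begin{lemma}
\label{lem:marg}
The function $m_i^S$ is a measurable isomorphism from $\CPS(\Theta\times S_{-i})$ onto $\Phi_i(S)$.
\end{lemma}

\begin{proof}
The function $m:=m_i^S$ is measurable because its coordinates are. We claim that every evaluation is $\sigma(m)$-measurable.

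Let $p_n:=\id_\Theta\times\pi^n_{-i}:\Theta\times S_{-i}\to\Theta\times H^n_{-i}$ and $\mathcal{P}:=\bigcup_n\sigma(p_n)$. This union is increasing, so $\mathcal{P}$ is closed under finite intersections. It generates the $\sigma$-algebra of $\Theta\times S_{-i}$, since the $\pi_j^n$ generate that of $S_j$. Fix $C\in\CE$, and let $\mathcal{L}$ consist of the events $E$ for which $\nu\mapsto\nu(E\mid C)$ is $\sigma(m)$-measurable. Then $\mathcal{P}\subseteq\mathcal{L}$, because
\[
\nu\big(p_n^{-1}(F)\mid C\big)=\widehat{\pi^n_{-i}}(\nu)(F\mid C)
\]
is an evaluation of a coordinate of $m(\nu)$. Since each $\nu(\cdot\mid C)$ is a probability measure, $\mathcal{L}$ contains the whole space and is closed under complements and countable disjoint unions. Dynkin's theorem gives the claim.

Hence every event of $\CPS(\Theta\times S_{-i})$ has the form $m^{-1}(A)$ for an event $A$ of $H_i$. These events separate points, so $m$ is injective. Its inverse is measurable because $m(m^{-1}(A))=A\cap\Phi_i(S)$.
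\end{proof}

\begin{lemma}
\label{lem:rec}
Let $\TS$ be a type structure with hierarchy function $\chi$, let $S\subseteq H$, and let $f:T\to S$ be measurable. Then $f=\chi$, as profiles of functions into $H$, if and only if
\begin{equation}
\label{eq:fix}
f_i=m_i^S\circ\widehat{f_{-i}}\circ\beta_i\qquad\text{for all }i\in I.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_i^n:=\pi_i^n\circ f_i$, so that $f_i^0=\bullet$ and $\widehat{\pi^n_{-i}}\circ\widehat{f_{-i}}=\widehat{f^n_{-i}}$. Read coordinate by coordinate, \eqref{eq:fix} says that $f_i^{n+1}=\big(f_i^n,\ \widehat{f^n_{-i}}\circ\beta_i\big)$ for all $i$ and $n$. This is the recursion \eqref{eq:recursion} that defines $\chi$.
\end{proof}

\subsection{\dots and Back Again}

The operator $\Phi=(\Phi_i)_{i\in I}$ is monotone. Indeed, if $S\subseteq S'$, then a CPS on $\Theta\times S_{-i}$ has the same marginals as its image under the inclusion $S_{-i}\to S'_{-i}$, so $\Phi(S)\subseteq\Phi(S')$. Let
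\begin{equation}
\label{eq:gfp}
T^*:=\bigcup\,\{S\subseteq H : S\subseteq\Phi(S)\}.
\end{equation}
Each $S$ in this union satisfies $S\subseteq\Phi(S)\subseteq\Phi(T^*)$, so $T^*\subseteq\Phi(T^*)$. Applying $\Phi$ to this inclusion shows that $\Phi(T^*)$ is itself one of the profiles in the union. Hence $\Phi(T^*)=T^*$. By Lemma~\ref{lem:marg}, the functions
\begin{equation}
\label{eq:beta}
\beta_i^*:=\big(m_i^{T^*}\big)^{-1}:T_i^*\to\CPS(\Theta\times T^*_{-i})
\end{equation}
are well defined and measurable. This gives a type structure $\TS^*:=\langle(T_i^*,\beta_i^*)_{i\in I}\rangle$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We check the four properties for $\TS^*$.
\begin{enumerate}[label=\arabic*),leftmargin=*]
\item \emph{Terminality.} Let $\TS$ be a type structure with hierarchy function $\chi$, and put $S_i:=\chi_i(T_i)$. By Lemma~\ref{lem:rec}, applied to $\chi:T\to S$, every value of $\chi_i$ is a value of $m_i^S$. Thus $S\subseteq\Phi(S)$, so $S\subseteq T^*$, and $\chi$ is a measurable profile from $T$ to $T^*$. For any measurable $f:T\to T^*$, equation \eqref{eq:beta} and Lemma~\ref{lem:rec} give
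\[
\beta_i^*\circ f_i=\widehat{f_{-i}}\circ\beta_i\ \text{ for all }i
\iff
f_i=m_i^{T^*}\circ\widehat{f_{-i}}\circ\beta_i\ \text{ for all }i
\iff
f=\chi.
\]
So $\chi$ is a type morphism from $\TS$ to $\TS^*$, and it is the only one.

\item \emph{Uniqueness.} If $\TS'$ is also terminal, there are type morphisms $\TS'\to\TS^*$ and $\TS^*\to\TS'$. Each of their two composites is a type morphism from a terminal structure to itself, and is therefore the identity.

\item \emph{Belief-Completeness.} By \eqref{eq:beta}, $\beta_i^*$ is the inverse of a measurable isomorphism.

\item \emph{Non-Redundancy.} The identity is a type morphism from $\TS^*$ to $\TS^*$. By the proof of (1), it equals the hierarchy function $\chi^*$ of $\TS^*$. So $\sigma(\chi_i^*)$ is the whole $\sigma$-algebra of $T_i^*$. This separates points because $T_i^*$ is isomorphic to $\CPS(\Theta\times T^*_{-i})$. \qedhere
\end{enumerate}
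\end{proof}

\begin{remark}[Nonemptiness]
\label{rem:nonempty}
Every $T_i^*$ is nonempty, so the theorem holds whether or not empty type spaces are admitted. To see this, well-order $\Theta$, let $\theta_C$ be the least element of $C\in\CE$, and let $\nu(\cdot\mid C)$ be the point mass at $\theta_C$. Condition (i) is clear. In condition (ii), either $\theta_C\in D$, and then $\theta_D=\theta_C$, or $\theta_C\notin D$, and then both sides vanish. So there is a type structure in which every agent has a single type, with belief $\nu$, and this structure maps into $\TS^*$.
\end{remark}

\section{Discussion of the Construction}
\label{sec:disc}

\subsection{On Technical Aspects of the Construction}

Topological constructions use Kolmogorov's extension theorem to show that every coherent hierarchy is a list of marginals. That statement fails for general measurable spaces. Lemma~\ref{lem:marg} makes no claim about which hierarchies are lists of marginals, and \eqref{eq:gfp} selects the right ones without describing them. We also never ask whether $\Phi_i(S)$ or $T_i^*$ is measurable in $H_i$, because beliefs are defined directly on $\Theta\times S_{-i}$.

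The resulting object is the familiar one. By part (1), $T_i^*$ contains the hierarchy of every type of agent $i$ in every type structure. By part (4), each of its elements is such a hierarchy, namely its own. Thus the definition used by \citet{HS1998} is recovered as a consequence.

\subsection{Relation to the Literature}

The shortest earlier proof that we know of combines the hierarchical construction of \citet[Section 5]{HS1998} with Lambek's lemma. The proofs of \citet{Viglizzo2005} and \citet{Guarino2024} follow this plan, with a projective limit for each ingredient of the belief functor. Even without that apparatus, the plan requires the following steps once the hierarchies of all types have been collected:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item define the belief of a hierarchy through a type that generates it, and show that the choice of type is irrelevant;
\item show that the resulting belief functions are measurable;
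\item show that hierarchy functions are type morphisms;
\item show, by induction, that type morphisms preserve hierarchies;
\item show, by a second induction, that the hierarchy function of the new structure is the identity;
\item put a type structure on the spaces $\CPS(\Theta\times T^*_{-i})$ and use terminality to invert the belief functions, which is Lambek's argument.
\end{enumerate}
Our proof keeps the measure theory behind (b), as Lemma~\ref{lem:marg}, and adds the short fixed point argument around \eqref{eq:gfp}. Steps (a) and (f) disappear, because $\beta_i^*$ is defined as an inverse. Step (d) is not needed. Steps (c) and (e), together with the uniqueness of morphisms, all follow from the single displayed equivalence in the proof of terminality.

\section{Applications}
\label{sec:appl}

The applications discussed by \citet[Sections 6.1 and 6.3]{Guarino2024} involve two features outside the statement of Theorem~\ref{th:main}. The proof above accommodates both.

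First, in a dynamic game each player has her own domain of uncertainty and her own information sets. Give each agent $i$ a conditional measurable space $(\Theta_i,\Sigma_i,\CE_i)$, and read $\CPS(\Theta\times X_{-i})$ everywhere as $\Delta^{\CE_i}(\Theta_i\times X_{-i})$. No step compares the domains or the conditioning events of two agents, so Theorem~\ref{th:main} and Remark~\ref{rem:nonempty} hold with the same proofs.

Second, models with coalitions may have infinitely many agents. The finiteness of $I$ was never used. In particular, the family $\mathcal{P}$ in Lemma~\ref{lem:marg} generates the product $\sigma$-algebra for any number of factors. Theorem~\ref{th:main} therefore holds for an arbitrary set of agents.

\end{document}
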